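\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ow}{O_{\rm wt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\begin{document}

\title[Transversality at every point]{Transversality at every point for holomorphic mappings between real hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give two sharp conditions on the Levi forms under which a holomorphic mapping between real hypersurfaces can fail to be transversal only at points where it collapses a complex subvariety. We also determine the real-analytic targets for which the transversality conjecture of Baouendi and Huang is true. The answer is given by the sign of the Chern--Moser--Weyl curvature on the Levi null cone.
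\end{abstract}

\maketitle

\section{Introduction and Main Results}

Our subject is the Hopf lemma for holomorphic mappings in positive codimension. Let $M\subset\C^{n+1}$ and $M'\subset\C^{n'+1}$ be smooth ($C^\infty$) real hypersurfaces, with defining functions $\rho$ and $\rho'$ near points $p$ and $p'$. If a holomorphic germ $H\colon(\C^{n+1},p)\to(\C^{n'+1},p')$ sends $M$ into $M'$, then
\begin{equation}\label{basic}
\rho'\circ H=a\rho
\end{equation}
for a smooth real function $a$. The mapping is {\it transversal} at $p$ if $a(p)\ne0$. It is {\it totally degenerate} if it sends a full neighborhood of $p$ into $M'$, and {\it finite} if $p$ is isolated in $H^{-1}(p')$. As in \cite{BER07}, $e(M,p)$ is the smaller of the numbers of positive and of negative Levi eigenvalues of $M$ at $p$, and $e_0(M,p)$ is the number of zero eigenvalues. When $M$ is Levi nondegenerate, $e(M,p)$ is called its {\it signature}.

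For $n=n'$ and $M$ of finite type, transversality is well understood; see \cite{BR90}, \cite{ER06}, \cite{ES12a}. The basic result for $n'>n$ is Theorem 1.1 of Baouendi, Ebenfelt and Rothschild \cite{BER07}. It concerns connected real-analytic hypersurfaces, with $M$ holomorphically nondegenerate, such that one of the inequalities
\begin{equation}\label{BER}
e(M',p')+e_0(M',p')\le n-1,\qquad n'+e_0(M',p')\le 2n
\end{equation}
holds throughout $M'$. The conclusion is that $H$ is totally degenerate, or transversal outside a proper real-analytic subset of $M$. That subset may be nonempty, and two lines of work have tried to locate it.

Ebenfelt and Son \cite{ES12b} proved transversality at $p$ for finite mappings when $M$ is of finite type and $n'+e_0(M',p')\le 2n-3$. They also proved it for mappings that are immersive outside a subvariety of codimension two when $n'+e_0(M',p')\le2n-2$, and left the value $2n-1$ open.

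Baouendi and Huang conjectured that if $M$ and $M'$ are real-analytic and Levi nondegenerate of the same signature $\ell\ge1$, then $H$ is either totally degenerate or transversal everywhere. They proved this for two hyperquadrics \cite{BH05}. For hyperquadric targets it was proved in small codimension by Huang and Zhang \cite{HZ15} and Huang and Zhu \cite{HZ25}, and recently in every codimension by Huang, Zhang and Zhu \cite{HZZ26}. The last paper also gives a counterexample, with $\ell=1$, for a target that is not a hyperquadric. This leaves open what is true for a general target, and for which targets the conjecture holds.

Our first theorem is a pointwise version of the theorem of \cite{BER07}.

\begin{Thm}\label{main}
Let $M\subset\C^{n+1}$ and $M'\subset\C^{n'+1}$ be smooth real hypersurfaces, and let $H\colon(\C^{n+1},p)\to(\C^{n'+1},p')$ be a holomorphic germ sending $M$ into $M'$. Assume that either
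\begin{equation}\label{sig}
1\le e(M',p')+e_0(M',p')\le e(M,p)
\end{equation}
or
\begin{equation}\label{dim}
n'+e_0(M',p')\le 2n-1\quad\text{and $M$ is of finite type at $p$.}
\end{equation}
If $H$ is finite, then it is transversal at $p$. More precisely, suppose that $H$ is not transversal at $p$.
\begin{enumerate}
\item[(a)] If \eqref{sig} holds, then
\[
\dim_pH^{-1}(p')\ge n+1-e(M',p')-e_0(M',p').
\]
\item[(b)] If \eqref{dim} holds and $H$ has generic rank $n+1$, then there is a complex analytic hypersurface $W$ through $p$ along which
\[
\rk dH\le n'+e_0(M',p')-n\le n-1 .
\]
If $M$ and $M'$ are real-analytic, $W$ can be chosen so that $M\cap W$ is exactly the set of points near $p$ where $H$ is not transversal.
\end{enumerate}
\end{Thm}

Condition \eqref{sig} involves neither the codimension nor any nondegeneracy of $M$. (The omitted case $e(M',p')+e_0(M',p')=0$ is that of a strictly pseudoconvex target, the setting of the classical Hopf lemma.) The proof of (b) also settles the case left open in \cite{ES12b}; see Remark \ref{ESrem}.

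The bounds in (a) and (b) are attained (Example \ref{ex1}). If the upper bound in \eqref{sig} or in \eqref{dim} is raised by one, then finite mappings need not be transversal (Example \ref{ex2}). In particular, the theorem does not extend to the whole range \eqref{BER}.

To state the next results, let $M$ be Levi nondegenerate of signature $\ell\ge1$, and choose the sign of $\rho$ so that the Levi form has $\ell$ negative eigenvalues. By \cite{CM74}, at any point of $M$ there are holomorphic coordinates $(z,w)\in\C^n\times\C$ in which $\rho$ is a positive multiple of
\begin{equation}\label{normal}
-\im w+\la z,\bar z\ra+S(z,\bar z)+\Ow(5).
\end{equation}
Here $\la z,\bar z\ra=\sum\delta_j|z_j|^2$, with $\delta_j=-1$ for $j\le\ell$ and $\delta_j=1$ for $j>\ell$, and $S$ is a real polynomial of bidegree $(2,2)$. The remainder is a function of $(z,\bar z,\re w)$, and $z$, $w$ have weights $1$, $2$. We call the restriction of $S$ to the cone $\la z,\bar z\ra=0$ the {\it null curvature} of $M$ at the point. It is invariant up to a positive factor. Up to a constant whose sign depends on conventions, it is the Chern--Moser--Weyl tensor evaluated on null vectors, which was studied in \cite{HZ09}. When $2\ell=n$, either sign of $\rho$ may be used.

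\begin{Thm}\label{curv}
Let $M\subset\C^{n+1}$ and $M'\subset\C^{n'+1}$ be smooth Levi nondegenerate hypersurfaces of the same signature $\ell\ge1$. Assume that the null curvature of $M'$ is nonnegative at all points near $p'$. Then every holomorphic germ $H\colon(\C^{n+1},p)\to(\C^{n'+1},p')$ sending $M$ into $M'$ is either totally degenerate or transversal at $p$.
\end{Thm}

Hyperquadrics have zero null curvature, so this contains Theorem 1.2 of \cite{HZZ26}. It also applies, near $0$, to $\im w'=\la z',\bar z'\ra+|z'|^4$ and to all its small perturbations. The curvature hypothesis is necessary.

\begin{Thm}\label{converse}
Let $M'\subset\C^{n'+1}$ be a real-analytic Levi nondegenerate hypersurface of signature $\ell$, with $1\le\ell<n'/2$. Assume that its null curvature at $p'$ takes a negative value. Then there are a real-analytic Levi nondegenerate hypersurface $M\subset\C^{n'}$ of signature $\ell$ and a holomorphic germ $H\colon(\C^{n'},0)\to(\C^{n'+1},p')$ sending $M$ into $M'$ that is neither totally degenerate nor transversal at $0$.
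\end{Thm}

Together, the three theorems answer both questions above.

\begin{Cor}\label{cor}
Let $M'\subset\C^{n'+1}$ be a real-analytic Levi nondegenerate hypersurface of signature $\ell$, with $1\le \ell<n'/2$.
\begin{enumerate}
\item[(i)] Let $H$ send a Levi nondegenerate hypersurface $M\subset\C^{n+1}$ of signature $\ell$ into $M'$. Then $H$ is transversal at $p\in M$ if and only if it is finite at $p$, and also if and only if $\dim_pH^{-1}(H(p))\le n-\ell$.
\item[(ii)] The Baouendi--Huang conjecture holds for all mappings into $M'$ if and only if the null curvature of $M'$ is everywhere nonnegative.
\end{enumerate}
\end{Cor}

The proof of Theorem \ref{main}(b) refines the method of \cite{ES12b}. The proof of (a) uses the maximum principle along the fibers of a projection, together with Hartogs' theorem. The proof of Theorem \ref{curv} starts from the Gauss equation on the null cone, as in \cite{HZ09}. Like \cite{HZZ26}, it then passes to terms of lowest weight, but it uses neither automorphisms of the target nor the theorem of \cite{BH05}. The mappings in Theorem \ref{converse} and Example \ref{ex1} take values in a Segre variety, as do those in \cite[Example 2.3]{BER07} and \cite[Example 2.1]{HZZ26}.

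\section{Examples and two lemmas}

From now on $p=0$, $p'=0$, and $u:=\rho'\circ H$. We write $\mathcal L$ and $\mathcal L'$ for the complex Hessians of $\rho$ and $\rho'$. At points of $M$, \eqref{basic} gives $\partial u=a\,\partial\rho$ and
\begin{equation}\label{levi}
\mathcal L'(dH\,X,dH\,Y)=a\,\mathcal L(X,Y),\qquad X,Y\in T^{1,0}M.
\end{equation}
Hence $dH$ is injective wherever $a\neq0$ and $M$ is Levi nondegenerate.

We use standard facts about analytic sets, including the maximum principle for plurisubharmonic functions on them; see \cite{Ch89}. We also use the following observation. If the Levi form of a defining function $\sigma$ has $k$ positive eigenvalues at $0$, then for large $C$ the complex Hessian of $\sigma+C\sigma^2$ at $0$ is positive definite on a $(k+1)$-dimensional subspace transversal to $\{\sigma=0\}$.

\begin{Lem}\label{target}
Let $\ell=e(M',0)+e_0(M',0)$. For a suitable choice of $\rho'$, there is a linear map $\phi'\colon\C^{n'+1}\to\C^\ell$ such that $\mathcal L'$ is positive definite on $\ker\phi'$ at all points near $0$. Put $\phi:=\phi'\circ H$. Then, near $0$:
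\begin{enumerate}
\item[(i)] $u$ is plurisubharmonic on each fiber of $\phi$, and if $u$ is constant on a holomorphic disc in a fiber, then so is $H$;
\item[(ii)] if $g:=g'\circ H$, where $g'$ is twice the holomorphic part of the second order Taylor polynomial of $\rho'$, then for some $c>0$
\begin{equation}\label{lower}
u\ge\re g+c|H|^2\quad\text{on }\{\phi=0\}.
\end{equation}
\end{enumerate}
\end{Lem}

\begin{proof}
For one choice of sign, the Levi form of $\rho'$ has $n'-\ell$ positive eigenvalues. The observation above gives $\phi'$. Assertion (i) holds because $\rho'$ is strictly plurisubharmonic on the fibers of $\phi'$. Assertion (ii) is Taylor's formula for $\rho'$ on $\ker\phi'$.
\end{proof}

\begin{Lem}\label{cross}
Assume that $e(M,0)\ge\ell$. Every sufficiently small ball $U$ centered at $0$ contains a neighborhood $U_0$ of $0$ with the following property. If $Y$ is an irreducible analytic subset of $U$ that meets $U_0$, and $\dim Y\ge n+1-\ell$, then $\rho$ takes both signs on $Y$.
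\end{Lem}

\begin{proof}
Choose $\sigma=\rho+C\rho^2$, a subspace $E$ of dimension $\ell+1$, and $c>0$, so that $\sigma-c|Z|^2$ is plurisubharmonic on the translates of $E$ in $U$. We may assume that $\sigma$ and $\rho$ have the same sign in $U$. Let $2\epsilon$ be the radius of $U$, and let $Z_0\in Y$ with $|Z_0|<\epsilon$. The set $Y\cap(Z_0+E)$ has positive dimension at each of its points. By the maximum principle for $\sigma-c|Z-Z_0|^2$, it contains a point where $\sigma\ge\sigma(Z_0)+c\epsilon^2$. This number is positive if $Z_0$ is close to $0$. The same argument applies to $-\rho$.
\end{proof}

\begin{Ex}\label{ex1}
Let $1\le\ell\le n/2$, write $z=(z_-,z_+)\in\C^\ell\times\C^{n-\ell}$, and put $\rho=-\im w-|z_-|^2+|z_+|^2$. On $\C^\ell\times\C^\ell\times\C^{n-\ell}\times\C$, put
\[
\rho'(\xi,\eta,\beta,w')=-\im w'-\im(\eta\cdot\bar\xi)+|\beta|^2-|\xi_1|^2|\xi|^2 .
\]
Then $n'=n+\ell$, and both hypersurfaces are Levi nondegenerate of signature $\ell$. The mapping
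\[
H(z,w)=\big(z_-,\ (z_1w,0,\dots,0),\ z_1z_+,\ 0\big)
\]
satisfies $\rho'\circ H=|z_1|^2\rho$. The fiber $H^{-1}(0)=\{z_-=0\}$ has dimension $n+1-\ell$, and the rank of $dH$ along $\{z_1=0\}$ is $\ell=n'-n$. Thus equality occurs in both parts of Theorem \ref{main}.
\end{Ex}

\begin{Ex}\label{ex2}
Let $0\le \ell\le n/2$ and $\ell<q\le n$. Write $z=(x,y)\in\C^{q-1}\times\C^{n-q+1}$, and let $\la x,\bar x\ra$ be a nondegenerate hermitian form with $\ell$ negative eigenvalues. Put
\begin{align*}
\rho&=|y|^2-(\im w-\la x,\bar x\ra),\\
\rho'&=-\im w'+\re(\eta\cdot\bar\xi)+|\beta|^2-(\im\omega-\la\xi,\bar\xi\ra)^2,
\end{align*}
where $\xi,\eta\in\C^{q-1}$, $\omega\in\C$, and $\beta$ has $\binom{n-q+2}{2}$ components. At $0$, the hypersurfaces are Levi nondegenerate of signatures $\ell$ and $q$, and
\[
n'=2n+\tbinom{n-q}{2}.
\]
Define $H$ by $\xi=x$, $\eta=0$, $\omega=w$, $w'=0$, with $\beta$ the list of quadratic monomials in $y$, scaled so that $|\beta|^2=|y|^4$. Then
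\[
\rho'\circ H=\big(|y|^2+\im w-\la x,\bar x\ra\big)\rho ,
\]
so $H$ is finite and not transversal at $0$. Taking $q=\ell+1$ shows that \eqref{sig} is optimal. Taking $q=n$ or $q=n-1$ gives $n'=2n$, so \eqref{dim} is optimal. For $q=n-1$, both inequalities \eqref{BER} hold.
\end{Ex}

We do not know whether finite mappings between Levi nondegenerate hypersurfaces of signatures $\ell$ and $q$ are always transversal in the intermediate range $\ell<q\le n-2$, $2n\le n'<2n+\binom{n-q}{2}$.

\section{Proof of Theorem \ref{main}}

Part (a) rests on Propositions \ref{nonfinite} and \ref{finite}, and part (b) on Proposition \ref{primes}. We write $\rho(Z,\zeta)$, $\rho'(Z',\zeta')$, $a(Z,\zeta)$ for the complexified Taylor series at $0$, so that
\begin{equation}\label{formal}
\rho'(H(Z),\bar H(\zeta))=a(Z,\zeta)\rho(Z,\zeta).
\end{equation}
Choose linear coordinates $Z=(z,w)$, $\zeta=(\chi,\tau)$ with $\rho_z(0)=0$, and write the formal equation $\rho=0$ as $w=Q(z,\zeta)$.

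Three facts about power series will be needed. First, $I\C[[Z]]\cap\C\{Z\}=I$ for every ideal $I\subset\C\{Z\}$. Second, an irreducible element of $\C\{Z\}$ is irreducible in $\C[[Z]]$. Both follow from Artin's approximation theorem \cite{Ar68}. Third, if $G(z,w)$ and $q(z,s)$ are formal series with $q(0)=0$, then
\begin{equation}\label{fact}
G(z,q(z,s))\equiv0\ \text{ and }\ \partial_sq\not\equiv0\quad\Longrightarrow\quad G\equiv0 .
\end{equation}
Indeed, differentiation in $s$ shows that each $\partial_w^kG$ satisfies the same identity as $G$, and one then sets $s=0$.

In the next two propositions, $\ell=e(M',0)+e_0(M',0)\geq 1$, and $\rho',\phi,g$ are as in Lemma \ref{target}. The first step below is related to arguments in \cite{BR90}.

\begin{Pro}\label{nonfinite}
Assume that $M$ is Levi nondegenerate at $0$ and $e(M,0)\ge\ell$. If $H$ is not finite, then $\dim_0H^{-1}(0)\ge n+1-\ell$.
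\end{Pro}

\begin{proof}
Let $\gamma(s)$ be a nonconstant holomorphic curve in $H^{-1}(0)$ with $\gamma(0)=0$. Put $G(Z):=\rho'(H(Z),0)$. Substituting $\zeta=\bar\gamma(s)$ and $w=Q(z,\bar\gamma(s))$ in \eqref{formal} gives $G(z,Q(z,\bar\gamma(s)))\equiv0$. By Levi nondegeneracy, the formal map $\zeta\mapsto(Q(0,\zeta),Q_z(0,\zeta))$ is invertible. Hence $Q(z,\bar\gamma(s))$ depends on $s$, and $G\equiv0$ by \eqref{fact}.

Let $I\subset\C\{Z\}$ be the ideal generated by the components of $H$. Since $g-2G\in I^3\C[[Z]]$, we obtain $g\in I^3$, and so $g=O(|H|^3)$. By \eqref{lower}, in a small ball $U$ we have $u>0$ on $\{\phi=0\}\setminus H^{-1}(0)$.

Let $Y$ be an irreducible component of $\{\phi=0\}\cap U$ containing $0$. Its dimension is at least $n+1-\ell$. If $H\not\equiv0$ on $Y$, then $Y\setminus H^{-1}(0)$ is connected, dense in $Y$, and disjoint from $M$. This contradicts Lemma \ref{cross}. Thus $Y\subset H^{-1}(0)$.
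\end{proof}

\begin{Pro}\label{finite}
Assume that $n=2\ell$ and $e(M,0)=\ell$. If $H$ is finite, then it is transversal at $0$.
\end{Pro}

\begin{proof}
{\it Step 1: a branched covering.} Let $F:=(\phi,g)$, with values in $\C^{\ell+1}$. By \eqref{lower} and finiteness, $u>0$ on $F^{-1}(0)\setminus\{0\}$, so this set misses $M$. Lemma \ref{cross} then gives $\dim_0F^{-1}(0)\le\ell$. Choose a linear map $\psi\colon\C^{2\ell+1}\to\C^\ell$ such that $\pi:=(F,\psi)$ is finite at $0$. For small balls $\Delta'\subset\C^{\ell+1}$ and $\Delta''=\{|y|<2r\}\subset\C^\ell$ centered at $0$, the map $\pi$ is a branched covering of $\Delta'\times\Delta''$ by a connected neighborhood $D$ of $0$. All preimages below are taken in $D$.

Let $\Gamma=\{r<|y|<2r\}$. Fix a small $r$, and shrink $\Delta'$ until $u>0$ on $\pi^{-1}(\Delta'\times\Gamma)$. If $(0,t)\in\Delta'$ with $t>0$, then \eqref{lower} gives $u\ge t$ on $F^{-1}(0,t)$. Hence $u>0$ on $\pi^{-1}(\Delta_0\times\Delta'')$ for some small ball $\Delta_0\subset\Delta'$. It follows that $M$ does not meet the preimage of the Hartogs figure
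\[
\mathcal H:=(\Delta'\times\Gamma)\cup(\Delta_0\times\Delta'').
\]

{\it Step 2: $\rho$ has constant sign on $\pi^{-1}(\mathcal H)$.} Otherwise the sets $D^\pm:=\pi^{-1}(\mathcal H)\cap\{\pm\rho>0\}$ are both branched coverings of the connected set $\mathcal H$. Choose a regular value $v_0\in\mathcal H$ and a linear function $f$ that is injective on $\pi^{-1}(v_0)$. Form the polynomial
\[
P(v,X):=\prod_{Z\in\pi^{-1}(v)\cap D^+}(X-f(Z)),
\]
counting multiplicities. Its coefficients are holomorphic in $\mathcal H$, so they extend to $\Delta'\times\Delta''$ by Hartogs' theorem. The function $P(\pi(Z),f(Z))$ vanishes on $D^+$, and therefore on $D$. But it does not vanish on $\pi^{-1}(v_0)\cap D^-$, a contradiction.

The hypotheses are unchanged if $\rho$ is replaced by $-\rho$. We may thus assume that $\rho>0$ on $\pi^{-1}(\mathcal H)$.

{\it Step 3: $u<0$ on $D\cap\{\rho<0\}$.} Suppose that $Z_0\in D$, $\rho(Z_0)<0$ and $u(Z_0)\ge0$. The fiber $V$ of $F$ through $Z_0$ has positive dimension at each point and lies in a fiber of $\phi$. By Step 2, $|\psi|\le r$ on $V\cap\{\rho\le0\}$, so this set is compact. Since $u=0$ on $M$, the maximum of $u$ on this set is attained at a point where $\rho<0$. By Lemma \ref{target}(i), $H$ is constant on a disc in $V$ through that point. This is impossible, since the fibers of $H$ near $0$ are discrete.

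{\it Step 4: a barrier.} The Levi form of $-\rho$ has $\ell$ positive eigenvalues. So there are a subspace $E$ of dimension $\ell+1$, transversal to $M$, and constants $C,c>0$, such that
\[
b:=-\rho+C\rho^2-c|Z|^2
\]
is plurisubharmonic on $E$ near $0$. For small $\epsilon$, put $\Omega:=\{Z\in E:|Z|<\epsilon,\ b>0\}$. Then $\rho<0$, and hence $u<0$, on $\overline\Omega\setminus\{0\}$. On $\partial\Omega$ we have $b=0$ or $|Z|=\epsilon$. By compactness, there is $\eta>0$ such that $u+\eta b\le0$ on $\partial\Omega$.

The fibers of $\phi|_E$ have positive dimension at each point, and $u+\eta b$ is plurisubharmonic on them. Therefore $u+\eta b\le0$ in $\Omega$. Choose $\nu\in E$ with $d\rho_0(\nu)=-1$. For small $t>0$ we have $t\nu\in\Omega$, and so
\[
0\ge(u+\eta b)(t\nu)=(\eta-a(0))\,t+O(t^2).
\]
Thus $a(0)\ge\eta>0$.
\end{proof}

For part (b) we work in the ring $\mathcal R:=\C[[Z,\zeta]]/(\rho)\cong\C[[Z,\chi]]$. It is a unique factorization domain, and $a$ is fixed by its involution $f(Z,\zeta)\mapsto\bar f(\zeta,Z)$.

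\begin{Pro}\label{primes}
Put $e_0=e_0(M',0)$. Assume that $n'+e_0\le2n-1$ and that $H$ has generic rank $n+1$. Then $a\ne0$ in $\mathcal R$. Up to a unit, each prime factor of $a$ in $\mathcal R$ is $h(Z)$ or $\bar h(\zeta)$, where $h\in\C\{Z\}$ is irreducible and $\rk dH\le n$ on $\{h=0\}$. If $M$ is of finite type at $0$, then $\rk dH\le n'+e_0-n$ on $\{h=0\}$.
\end{Pro}

\begin{proof}
Let $\mathfrak p$ be the ideal generated by a prime factor of $a$, or the zero ideal if $a=0$ in $\mathcal R$. Let $K$ be the field of fractions of $\mathcal R/\mathfrak p$. We do linear algebra over $K$, with the derivatives of $\rho'$ evaluated at $(H,\bar H)$.

The matrix $\rho'_{Z'\zeta'}$ defines a bilinear form $\mathcal B$ on $\ker\rho'_{Z'}\times\ker\rho'_{\zeta'}$, a product of two spaces of dimension $n'$. Its rank is at least $n'-e_0$, because one of its minors of that size is a unit. Hence
\begin{equation}\label{orth}
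\mathcal B(A,A^*)=0\quad\Longrightarrow\quad\dim A+\dim A^*\le n'+e_0
\end{equation}
for subspaces $A$, $A^*$. We differentiate \eqref{formal} and use that $a=\rho=0$ in $K$. This shows that $H_Z$ maps into $\ker\rho'_{Z'}$, that $\bar H_\zeta$ maps into $\ker\rho'_{\zeta'}$, and that
\begin{equation}\label{hess}
\mathcal B(H_ZX,\bar H_\zeta Y)=(a_ZX)(\rho_\zeta Y)+(\rho_ZX)(a_\zeta Y),\qquad X,Y\in K^{n+1}.
\end{equation}

The right side vanishes on $\ker\rho_Z\times\ker\rho_\zeta$, and both kernels have dimension $n$. By \eqref{orth}, $H_Z$ and $\bar H_\zeta$ cannot both be injective over $K$. After applying the involution if necessary, we may assume that $H_Z$ is not injective. Then $\mathfrak p$ contains all minors of $H_Z$ of size $n+1$, one of which is nonzero. So $\mathfrak p\ne0$, and $\mathfrak p$ contains an irreducible $h\in\C\{Z\}$. As $h$ is prime in $\C[[Z]]$, it is prime in $\mathcal R\cong\C[[Z]][[\chi]]$, and $\mathfrak p=(h)$. A convergent series in $Z$ lies in $\mathfrak p$ exactly when it is divisible by $h$ in $\C\{Z\}$. Thus the rank of $H_Z$ over $K$ is the maximal rank of $dH$ at points of $\{h=0\}$ near $0$. This proves the first assertions.

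Now let $M$ be of finite type. We claim that $\bar H_\zeta$ is injective over $K$. If not, the same argument shows that $\mathfrak p$ is also generated by a series $k(\zeta)$. We pass to formal normal coordinates, in which $Q(z,0,\tau)\equiv Q(0,\chi,\tau)\equiv\tau$. Finite type then means that $Q(z,\chi,0)\not\equiv0$; see \cite{BER99}. For some unit $\varepsilon$, we have
\[
h(z,Q(z,\chi,\tau))=\varepsilon(z,\chi,\tau)\,k(\chi,\tau).
\]
Setting $z=0$ and $\tau=0$ gives $k(\chi,0)\equiv0$. Hence $h(z,Q(z,\chi,0))\equiv0$, and $h\equiv0$ by \eqref{fact}. This contradiction proves the claim.

Finally, write $a=h(Z)a_1+\rho a_2$ in $\C[[Z,\zeta]]$. Then $a_\zeta=a_2\rho_\zeta$ over $K$. So \eqref{hess} vanishes for all $X\in K^{n+1}$ and $Y\in\ker\rho_\zeta$. By the claim and \eqref{orth}, $\rk H_Z+n\le n'+e_0$.
\end{proof}

\begin{Rem}\label{ESrem}
If $dH$ is injective outside a subvariety of codimension two, then $a$ has no prime factor, and so $a(0)\ne0$. Thus Theorem 1.1 of \cite{ES12b} holds for $n'+e_0\le2n-1$, with no type assumption on $M$. By Example 1.2 of that paper, it fails for $n'+e_0=2n$.
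\end{Rem}

\begin{proof}[Proof of Theorem $\ref{main}$]
(a) Put $\ell=e(M',0)+e_0(M',0)$ and assume that $\dim_0H^{-1}(0)\le n-\ell$. We show that $a(0)\neq0$. Consider the subspaces $\Lambda\subset\C^{n+1}$ of dimension $2\ell+1$, transversal to $M$, for which $M\cap\Lambda$ has $\ell$ positive and $\ell$ negative Levi eigenvalues at $0$. By \eqref{sig}, they form a nonempty open set in the Grassmannian. A generic one has codimension $n-2\ell$ and so satisfies $\dim_0(\Lambda\cap H^{-1}(0))\le\ell$. By Proposition \ref{nonfinite}, applied in $\Lambda$, the restriction $H|_\Lambda$ is finite. By Proposition \ref{finite}, $a(0)\ne0$.

(b) By Proposition \ref{primes}, $a=\varepsilon\,h_1(Z)\bar h_2(\zeta)$ in $\mathcal R$. Here $\varepsilon$ is a unit, $h_1$ and $h_2$ are convergent, and the stated rank bound holds on $W:=\{h_1h_2=0\}$. Since $a(0)=0$, the set $W$ is a hypersurface through $0$. If $M$ and $M'$ are real-analytic, then $\varepsilon$ may be taken convergent. In that case $|a|=|\varepsilon h_1h_2|$ on $M$, which identifies the nontransversal points.

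A finite mapping has generic rank $n+1$, and its restriction to any complex hypersurface has generic rank $n$. So the first assertion of the theorem follows from (a) and (b).
\end{proof}

\section{Proofs of Theorems \ref{curv} and \ref{converse}}

The next two propositions are proved under the hypotheses of Theorem \ref{curv}. We use coordinates at $0$ in which $M$ has the form \eqref{normal}. Put
\[
L_j:=\frac{\partial}{\partial z_j}-\frac{\rho_{z_j}}{\rho_w}\frac{\partial}{\partial w},\qquad L:=\sum_{j=1}^n\xi_jL_j,\qquad m:=\max_j|L_jH|,
\]
where $\xi\in\C^n$ is a constant unit vector. By \eqref{levi} and Levi nondegeneracy,
\begin{equation}\label{am}
|a|\le Cm^2\quad\text{on $M$ near $0$.}
\end{equation}

\begin{Pro}\label{ode}
There is a constant $C$ such that, at all points of $M$ near $0$ where $a\ne0$,
\begin{equation}\label{ineq}
|a\,L^2H-2(La)\,LH|\le C|a|\,m .
\end{equation}
\end{Pro}

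\begin{proof}
Fix such a point $x$. Choose coordinates and defining functions of the form \eqref{normal} at $x$ and at $H(x)$. They are obtained by explicit algebraic steps from the $4$-jets of $\rho$ and $\rho'$, and can be chosen to depend smoothly on the base point. So $S$ and all the changes involved are uniformly bounded, together with their inverses and derivatives.

It suffices to prove \eqref{ineq} at the origin of the new coordinates. Indeed, the change of frame for $T^{1,0}M$ alters $L^2H$ by $O(m)$. The change of target coordinates acts on $LH$ and $L^2H$ by the same invertible matrix, up to an error $O(m^2)$ in $L^2H$. The change of defining functions alters $La/a$ by $O(1)$.

Write $H=(f,g)$ in the new coordinates, with
\[
f=Az+B(z)+bw+\Ow(3),
\]
where $A$ is linear and $B$ is quadratic. Let $S'$ be the quartic term of $M'$. We expand the equation
\begin{equation}\label{map}
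\im g=\la f,\bar f\ra+S'(f,\bar f)+\Ow(5)
\end{equation}
on $M$, where $w=s+i\la z,\bar z\ra+iS(z,\bar z)+\Ow(5)$ with $s$ real. The terms of weight at most $3$ give
\[
g=\lambda w+c(z)w+\Ow(4),\qquad c(z)=2i\la Az,\bar b\ra,
\]
with $\lambda$ real. After polarization they also give
\[
\la Az,\overline{Ay}\ra=\lambda\la z,\bar y\ra,\qquad \la B(z),\overline{Ay}\ra=c(z)\la z,\bar y\ra .
\]
Differentiating \eqref{basic} in $w$, we find that on $M$
\[
a=g_w-2i\la f_w,\bar f\ra+\Ow(2)=\lambda+c(z)+\overline{c(z)}+\Ow(2).
\]
In particular $\lambda\neq0$. The quadratic map $\Pi(z):=B(z)-\lambda^{-1}c(z)Az$ takes values orthogonal to $A\C^n$ for $\la\cdot,\cdot\ra$. At the origin,
\[
a\,L^2H-2(La)LH=(2\lambda\Pi(\xi),0).
\]
We must therefore show that $|\Pi(z)|\le C\|A\|\,|z|^2$, in Euclidean norms.

Take the terms of weight $4$ in \eqref{map}, with $s=0$ and $\la z,\bar z\ra=0$, and average over $z\mapsto e^{i\theta}z$. This gives the Gauss equation
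\[
\lambda S(z,\bar z)=\la B(z),\overline{B(z)}\ra+S'(Az,\overline{Az}) .
\]
For null $z$, we have $\la B,\bar B\ra=\la\Pi,\bar\Pi\ra$, and $Az$ is null. The curvature hypothesis thus yields
\begin{equation}\label{gauss}
\la\Pi(z),\overline{\Pi(z)}\ra\le C|\lambda|\,|z|^4\quad\text{when }\la z,\bar z\ra=0 .
\end{equation}

To pass to the Euclidean norm, choose an $\ell$-dimensional coordinate subspace on which $\lambda\la y,\bar y\ra=-|\lambda||y|^2$. On this subspace write $A=(A_-,A_+)$, according to the splitting $\C^{n'}=\C^\ell\oplus\C^{n'-\ell}$ into negative and positive coordinates. Then $|A_-y|^2-|A_+y|^2=|\lambda||y|^2$. So the square matrix $A_-$ is invertible, and $T:=A_+A_-^{-1}$ satisfies $\|T\|^2\le1-|\lambda|/\|A\|^2$. A vector $\nu=(\nu_-,\nu_+)$ orthogonal to $A\C^n$ has $\nu_-=T^*\nu_+$. Consequently,
\[
\la\nu,\bar\nu\ra=|\nu_+|^2-|T^*\nu_+|^2\ge\frac{|\lambda|}{2\|A\|^2}\,|\nu|^2 .
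\]
With \eqref{gauss}, this gives $|\Pi(z)|\le C\|A\||z|^2$ on the null cone. Since $\ell\geq1$, that cone contains a real hypersurface. The supremum over unit null vectors is therefore a norm on the finite-dimensional space of holomorphic quadratic maps, and the estimate holds for all $z$.
\end{proof}

\begin{Pro}\label{order}
If $a|_M$ does not vanish to infinite order at $0$, then $a(0)\ne0$.
\end{Pro}

\begin{proof}
Parametrize $M$ by $(z,s)$, where $s=\re w$. Let $\alpha$ be the nonzero part of lowest weight in the Taylor series of $a|_M$, and let $d$ be its weight. The mapping $H$ is not constant. Let $H_k(z,w)$ be its nonzero part of lowest weight, $k\ge1$.

We regard $\alpha$ and $H_k$ as polynomials on the quadric $\im w=\la z,\bar z\ra$. The ring of such polynomials is $\C[z,\chi,\tau]$, where $\chi=\bar z$, $\tau=\bar w$ and $w=\tau+2i\la z,\chi\ra$. In these variables, the leading part of $L$ is $\partial_\xi:=\sum\xi_j\,\partial/\partial z_j$. A nonconstant polynomial $h(z,w)$ depends on $z$ as an element of this ring, because
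\begin{equation}\label{dep}
h_{z_j}+2i\delta_j\chi_jh_w\equiv0\ \text{ for all }j\quad\Longrightarrow\quad h_z\equiv0,\ h_w\equiv0 .
\end{equation}

Evaluate \eqref{am} and \eqref{ineq} at the points with parameters $(rz,r^2s)$, where $\alpha\ne0$ at $(z,s)$, and let $r\to0$. Since $m=O(r^{k-1})$, the first inequality gives
\begin{equation}\label{dlow}
d\ge2k-2 .
\end{equation}
The right side of \eqref{ineq} is $O(r^{d+k-1})$, so the terms of weight $d+k-2$ on the left must cancel. For a nonzero component $h$ of $H_k$, this says that $\alpha\,\partial_\xi^2h=2\,\partial_\xi\alpha\,\partial_\xi h$, that is,
\begin{equation}\label{const}
\partial_\xi\big(\alpha^{-2}\partial_\xi h\big)=0 .
\end{equation}

Write $\alpha=\alpha_1\alpha_2$, where $\alpha_2\in\C[\chi,\tau]$ and every irreducible factor of $\alpha_1$ depends on $z$. Both factors are weighted homogeneous; call their weights $d_1$ and $d_2$. By \eqref{dep}, we can choose $\xi$ so that $\partial_\xi h\ne0$, and $\partial_\xi P\ne0$ for each irreducible factor $P$ of $\alpha_1$. Such a $P$ does not divide $\partial_\xi P$. Hence a rational function with a pole along $\{P=0\}$ is not annihilated by $\partial_\xi$. It follows from \eqref{const} that $\alpha_1^2$ divides $\partial_\xi h$, and so $2d_1\le k-1$.

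Since $\alpha$ is real, the conjugate of $\alpha_2$ divides $\alpha$. The irreducible factors of this conjugate are nonconstant polynomials in $(z,w)$, so they depend on $z$ by \eqref{dep}. The conjugate of $\alpha_2$ therefore divides $\alpha_1$, and $d_2\le d_1$. We conclude that
\[
d=d_1+d_2\le2d_1\le k-1 .
\]
Together with \eqref{dlow}, this forces $k=1$ and $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{curv}$]
Assume that $a(0)=0$. By Proposition \ref{order}, $a|_M$ vanishes to infinite order at $0$. Let $\phi$ be as in Lemma \ref{target}. Since $n>\ell$, at each $x\in M$ near $0$ there is a unit vector $X\in T^{1,0}_xM\cap\ker d\phi$. By \eqref{levi}, $|dH\,X|^2\le C|a(x)|$. So every minor of $dH$ of size $n+1$ is $O(|a|^{1/2})$ on $M$. A holomorphic function that vanishes to infinite order at $0$ along $M$ is identically zero. Hence $dH$ is nowhere injective, and $H$ is nowhere transversal near $0$.

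By Theorem \ref{main}(a), the fiber of $H$ through each $x\in M$ near $0$ has dimension at least $n+1-\ell$ at $x$. Thus $\rk dH\le\ell$ on $M$, and therefore in a ball $U$ centered at $0$. All irreducible components of fibers of $H$ in $U$ then have dimension at least $n+1-\ell$. By Lemma \ref{cross}, the fiber through any point $Z$ close to $0$ meets $M$. Hence $H(Z)\in M'$, and $H$ is totally degenerate.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{converse}$]
By the convergent normal form of \cite{CM74}, we may take
\[
\rho'=-\im w'+\la z',\bar z'\ra+\sum_{j,k\ge2}F_{jk}(z',\bar z',\re w'),
\]
where $F_{jk}$ has bidegree $(j,k)$ in $z'$ and $F_{22}(z',\bar z',0)=S'(z',\bar z')$. Choose a null vector $X$ with $S'(X,\bar X)<0$, and a null vector $Y$ with $\la Y,\bar X\ra=1$. On $E:=\{X,Y\}^\perp$, the form has $\ell-1$ negative and $n'-\ell-1$ positive eigenvalues.

For $(t,y,w)\in\C\times E\times\C\cong\C^{n'}$, put $v=X+y+wY$ and $H(t,y,w):=(tv,0)$. Then $\rho'\circ H=|t|^2\rho$, where
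\begin{align*}
\rho&:=\la v,\bar v\ra+\sum_{j,k\ge2}t^{j-1}\bar t^{\,k-1}F_{jk}(v,\bar v,0)\\
&\phantom{:}=2\re w+\la y,\bar y\ra+S'(X,\bar X)|t|^2+O(|(t,y,w)|^3).
\end{align*}
So $M:=\{\rho=0\}$ is a real-analytic hypersurface near $0$. Its Levi form has $\ell$ negative and $n'-\ell-1\ge\ell$ positive eigenvalues, and is thus nondegenerate of signature $\ell$. Since $a=|t|^2$, the mapping $H$ is neither totally degenerate nor transversal at $0$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor}$]
By \eqref{levi}, a mapping that is transversal at $p$ is an immersion there, and hence finite. A finite mapping satisfies $\dim_pH^{-1}(H(p))=0\le n-\ell$. This last inequality implies transversality, by Theorem \ref{main}(a). This proves (i).

On a connected real-analytic source, a mapping that is totally degenerate at one point is so at every point \cite[Remark 1.2]{BER07}. Hence (ii) follows from Theorems \ref{curv} and \ref{converse}.
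\end{proof}

\begin{thebibliography}{BER07}

\bibitem[Ar68]{Ar68} M. Artin, On the solutions of analytic equations, {\it Invent. Math.} {\bf 5} (1968), 277--291.

\bibitem[BER99]{BER99} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, {\it Real submanifolds in complex space and their mappings}, Princeton Math. Series 47, Princeton University Press, 1999.

\bibitem[BER07]{BER07} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, Transversality of holomorphic mappings between real hypersurfaces in different dimensions, {\it Comm. Anal. Geom.} {\bf 15} (2007), 589--611.

\bibitem[BH05]{BH05} M. S. Baouendi and X. Huang, Super-rigidity for holomorphic mappings between hyperquadrics with positive signature, {\it J. Differential Geom.} {\bf 69} (2005), 379--398.

\bibitem[BR90]{BR90} M. S. Baouendi and L. P. Rothschild, Geometric properties of mappings between hypersurfaces in complex space, {\it J. Differential Geom.} {\bf 31} (1990), 473--499.

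\bibitem[CM74]{CM74} S. S. Chern and J. K. Moser, Real hypersurfaces in complex manifolds, {\it Acta Math.} {\bf 133} (1974), 219--271.

\bibitem[Ch89]{Ch89} E. M. Chirka, {\it Complex analytic sets}, Kluwer, 1989.

\bibitem[ER06]{ER06} P. Ebenfelt and L. P. Rothschild, Transversality of CR mappings, {\it Amer. J. Math.} {\bf 128} (2006), 1313--1343.

\bibitem[ES12a]{ES12a} P. Ebenfelt and D. N. Son, CR transversality of holomorphic mappings between generic submanifolds in complex spaces, {\it Proc. Amer. Math. Soc.} {\bf 140} (2012), 1729--1738.

\bibitem[ES12b]{ES12b} P. Ebenfelt and D. N. Son, Transversality of holomorphic mappings between real hypersurfaces in complex spaces of different dimensions, {\it Illinois J. Math.} {\bf 56} (2012), 33--51.

\bibitem[HZ09]{HZ09} X. Huang and Y. Zhang, Monotonicity for the Chern--Moser--Weyl curvature tensor and CR embeddings, {\it Sci. China Ser. A} {\bf 52} (2009), 2617--2627.

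\bibitem[HZ15]{HZ15} X. Huang and Y. Zhang, On the CR transversality of holomorphic maps into hyperquadrics, arXiv:1410.4116.

\bibitem[HZZ26]{HZZ26} X. Huang, Y. Zhang and W. Zhu, A Hopf lemma for holomorphic maps into hyperquadrics, arXiv:2609.03316.

\bibitem[HZ25]{HZ25} X. Huang and W. Zhu, Transversality of holomorphic maps into hyperquadrics, 2025.

\end{thebibliography}

\end{document}
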